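\documentclass[12pt]{article}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathcal S^{n\times n}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the homogenization rates for $k$-Hessian equations with periodic densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Dirichlet problem for $\sigma_k(D^2u^\e)=f(x,x/\e)$ in a bounded convex domain $\Omega$, where $f$ is positive and periodic in the fast variable, and let $u$ solve the averaged problem. Jin, Li, Tran, and Tu showed that
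\[
\|u^\e-u\|_{L^\infty(\Omega)}\leq C\e^{m+\alpha},\qquad m=0,1,\quad 0<\alpha\leq1,
\]
when $u\in C^{m+2,\alpha}$ and $f\in C^{m,\alpha}_xC^{2,\gamma}_y$. We give a shorter proof by an energy method. The error is bounded by the $W^{-1,\infty}$ norm of the residual, and oscillating terms of mean zero are small in this norm. This saves one corrector in each case. For $m=0$ no cell problem is solved, and continuity of $f$ in $y$ suffices. For $m=1$ the third-order corrector is not needed.
\end{abstract}

\section{Introduction}

This paper concerns the rate of convergence in the periodic homogenization of the $k$-Hessian equation. Fix $1\leq k\leq n$ and a bounded convex domain $\Omega\subset\R^n$, and put $\T^n=\R^n/\mathbb Z^n$. For $M$ in the space $\Sym$ of symmetric matrices, $\sigma_j(M)$ is the $j$-th elementary symmetric function of the eigenvalues of $M$, and
\[
\Gamma_k:=\{M\in\Sym:\sigma_1(M)>0,\ldots,\sigma_k(M)>0\}.
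\]
A $C^2$ function is $k$-admissible if its Hessian lies in $\overline\Gamma_k$.

Given $\varphi\in C(\partial\Omega)$ and a positive $f\in C(\overline\Omega\times\T^n)$, we consider a $k$-admissible viscosity solution $u^\e\in C(\overline\Omega)$ of
\begin{equation}
\label{eq:osc}
\sigma_k(D^2u^\e)=f(x,x/\e)\quad\text{in }\Omega,\qquad u^\e=\varphi\quad\text{on }\partial\Omega,
\end{equation}
and compare it with the $k$-admissible solution of
\begin{equation}
\label{eq:eff}
\sigma_k(D^2u)=\overline f(x):=\int_{\T^n}f(x,y)\,dy\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega.
\end{equation}

For fully nonlinear uniformly elliptic equations, periodic homogenization goes back to Evans \cite{Ev}. Algebraic rates are due to Caffarelli and Souganidis \cite{CS}, and higher-order expansions to Kim and Lee \cite{KL}. Even for linear equations in nondivergence form one cannot expect a rate better than $O(\e)$, as Guo, Tran, and Yu \cite{GTY} showed.

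When $k\geq2$, the ellipticity of \eqref{eq:osc} may degenerate. In the Monge--Amp\`ere case $k=n$, an algebraic rate was found by Caffarelli and Li \cite{CL}. Jin, Li, Tran, and Tu \cite{JLTT1} obtained the optimal rates, up to $O(\e^2)$, even for periodic measures. Cui, Gu, Le, Wang, and Zhou \cite{CGLWZ} derived the rate $O(\e)$ on smooth uniformly convex domains from a stability estimate in a negative norm. For general $k$, Jin, Li, Tran, and Tu \cite{JLTT2} established the theorem below, of which we give a simpler proof.

\begin{Theorem}[\cite{JLTT2}]
\label{thm:main}
Let $1\leq k\leq n$, $m\in\{0,1\}$, $0<\alpha\leq1$, and $0<\gamma<1$. Suppose that $f\in C^{m,\alpha}_x(\overline\Omega;C^{2,\gamma}_y(\T^n))$ with $0<\lambda\leq f\leq\Lambda$, that $u^\e$ and $u$ are $k$-admissible solutions of \eqref{eq:osc} and \eqref{eq:eff}, and that $u\in C^{m+2,\alpha}(\overline\Omega)$. Then
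\[
\|u^\e-u\|_{L^\infty(\Omega)}\leq C\e^{m+\alpha}\qquad\text{for all }0<\e\leq1,
\]
where $C$ is determined by $n,k,\alpha,\gamma,\lambda,\Lambda$, the inradius and diameter of $\Omega$, and the norms of $f$ and $u$ in these spaces.
\end{Theorem}

\begin{Remark}
\label{rem:weaker}
For $m=0$ our proof gives more: it uses only $f\in C^{0,\alpha}_x(\overline\Omega;C_y(\T^n))$, $f\geq\lambda$, and $u\in C^2(\overline\Omega)$. The exponents in Theorem~\ref{thm:main} are known to be sharp; see \cite[Example~3.3]{JLTT1}.
\end{Remark}

The argument in \cite{JLTT2} uses barriers, so it requires an approximate solution $V$ whose residual $\sigma_k(D^2V)-f(x,x/\e)$ is $O(\e^{m+\alpha})$ at every point. This takes one corrector for $m=0$ and two for $m=1$, built from Whitney extensions of the data and estimated through three derivatives in $x$. We show that it suffices for the residual to be small in $W^{-1,\infty}$. Indeed, $u^\e-V$ solves a linear equation in divergence form whose coefficients are bounded below in terms of $D^2V$ alone, and Stampacchia's truncation method \cite{St} needs no upper bound. For $m=0$ we can then take $V=u$. For $m=1$ one corrector suffices, and $D^2V$ need only be known up to $O(\e)$. Thus the second cell problem, the Whitney extension, and the third-order expansion all drop out. The same truncation lemma also gives the Hessian bound for the remaining cell problem in a few lines.

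The idea of deducing a homogenization rate from stability in $W^{-1,\infty}$ appears for $k=n$ in \cite{CGLWZ}. The stability estimate there assumes no Hessian bound on either function, and rests on Green's function estimates for the linearized Monge--Amp\`ere operator. Ours is elementary because $D^2V$ is bounded. The averaged Newton tensor that we use is a familiar tool; see \cite{TW}, and \cite[Lemma~4.2]{Ly} for a recent $L^2$ estimate. Estimating a residual through its flux is standard for equations in divergence form \cite{JKO}. The corrector for $m=1$ is that of \cite{JLTT2}, and the vanishing of its mean flux is a form of the cancellation found in \cite{JLTT1,JLTT2}.

Section~\ref{sec:prelim} contains the stability estimate and an averaging lemma, which are all that the case $m=0$ requires. In Section~\ref{sec:flux} we construct the corrector and prove Theorem~\ref{thm:main}.

\section{Preliminaries}
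\label{sec:prelim}

The letters $c$ and $C$ stand for positive constants with the dependence allowed in the statement being proved. Of a viscosity solution $U$ of $\sigma_k(D^2U)=g$ we use only the defining property: if $\phi\in C^2$, $D^2\phi\in\Gamma_k$, and $U-\phi$ has an interior local maximum (respectively, minimum), then $\sigma_k(D^2\phi)\geq g$ (respectively, $\leq g$) at that point. Apart from linear elliptic theory, we quote three classical results.

\begin{itemize}
\item[(A)] (G\aa rding, Reilly; see \cite{CNS,Re,Wa}.) The set $\Gamma_k$ is an open convex cone containing the positive definite matrices. The function $\sigma_k^{1/k}$ is concave on $\Gamma_k$ and vanishes on $\partial\Gamma_k$. The Newton tensor $T:=D\sigma_k$ satisfies $\dv T(D^2p)=0$ for every $p\in C^3$.

\item[(B)] (Caffarelli--Nirenberg--Spruck \cite{CNS}; see also \cite{Wa}.) If $\Omega'$ is bounded, smooth, and uniformly convex, and $g,\phi\in C^\infty(\overline{\Omega'})$ with $g>0$, then $\sigma_k(D^2U)=g$ has a $k$-admissible solution $U\in C^\infty(\overline{\Omega'})$ with $U=\phi$ on $\partial\Omega'$.

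\item[(C)] (Evans--Krylov and Schauder estimates \cite[Chapter~17]{GT}.) Let $A\in\Sym$, and let $v\in C^3(\T^n)$ have mean zero. If $A+D^2v\in\Gamma_k$ and $g:=\sigma_k(A+D^2v)\in C^{2,\gamma}$, then $v\in C^{4,\gamma}$, with norm bounded in terms of $n$, $k$, $\gamma$, $\min g$, $\|g\|_{C^{2,\gamma}}$, and $\|A+D^2v\|_{L^\infty}$.
\end{itemize}

Only (B) is additional to the results used in the proof in \cite{JLTT2}. It serves to approximate viscosity solutions by smooth ones, and no estimate is taken from it. Note that, by (A), the set $\{M\in\overline\Gamma_k:\sigma_k(M)\geq\lambda,\ |M|\leq R\}$ is a compact subset of $\Gamma_k$ for every $R$.

\subsection{The Newton tensor}

The following inequalities are well known, and we include the proof.

\begin{Lemma}
\label{lem:newton}
For $M,N\in\Gamma_k$, we have $\displaystyle T(M+N)\geq T(M)\geq\frac{\sigma_k(M)}{\tr M}\,I$.
\end{Lemma}

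\begin{proof}
Let $|\xi|=1$ and $P=\xi\otimes\xi$. Since $\sigma_k$ is a sum of minors and $P$ has rank one,
\[
\sigma_k(M+tP)=\sigma_k(M)+t\,T(M)\xi\cdot\xi\qquad\text{for all }t\in\R.
\]
Concavity and homogeneity of $\sigma_k^{1/k}$ give $\sigma_k(M+N+tP)\geq\sigma_k(M+tP)$ for $t>0$. Dividing by $t$ and letting $t\to\infty$ proves the first inequality. Next, $M-(\tr M)P$ has trace zero, so $M-tP\in\partial\Gamma_k$ for some $0<t\leq\tr M$. For this $t$ we have $\sigma_k(M)=t\,T(M)\xi\cdot\xi$, which proves the second.
\end{proof}

Define the matrix-valued polynomial
\[
a(M,N):=\int_0^1T\bigl((1-s)M+sN\bigr)\,ds.
\]
By (A) and the fundamental theorem of calculus, smooth functions $p,q$ satisfy
\begin{equation}
\label{eq:div}
\begin{gathered}
\dv a(D^2p,D^2q)=0,\\
\sigma_k(D^2q)-\sigma_k(D^2p)=\dv\bigl(a(D^2p,D^2q)D(q-p)\bigr).
\end{gathered}
\end{equation}
By mollification, \eqref{eq:div} holds in distributions for $p,q\in C^2$. Since $T$ is homogeneous of degree $k-1$, Lemma~\ref{lem:newton} gives
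\begin{equation}
\label{eq:lower}
a(M,N)\geq\int_0^1(1-s)^{k-1}T(M)\,ds\geq\frac{\sigma_k(M)}{k\tr M}\,I\qquad\text{for }M,N\in\Gamma_k.
\end{equation}
What matters is that this bound does not involve $N$.

\subsection{A stability estimate}

We start with a version of Stampacchia's lemma \cite{St}. Recall the Sobolev inequality
\begin{equation}
\label{eq:sobolev}
\|\zeta\|_{L^{n/(n-1)}}\leq C_n\int|D\zeta|,
\end{equation}
with the $L^\infty$ norm on the left if $n=1$. It holds for Lipschitz functions with compact support in $\R^n$, and for Lipschitz functions on $\T^n$ that vanish on a set of measure at least $1/2$.

\begin{Lemma}
\label{lem:truncation}
Let $w\geq0$ be a function of either kind, and let $\mu>0$. If
\[
\int|D\zeta|^2\leq\mu\int|D\zeta|\qquad\text{for }\zeta=(w-t)_+\text{ and all }t\geq0,
\]
then $\sup w\leq(n+1)C_n\,\mu\,|\{w>0\}|^{1/n}$.
\end{Lemma}

\begin{proof}
Put $\nu(t)=|\{w>t\}|$ and $E(t)=\int(w-t)_+=\int_t^\infty\nu$. The hypothesis and the Cauchy--Schwarz inequality give $\int|D\zeta|\leq\mu\nu$. H\"older's inequality and \eqref{eq:sobolev} then give $E\leq C_n\mu\,\nu^{1+1/n}$. Since $E'=-\nu$, this says that
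\[
-(n+1)\bigl(E^{1/(n+1)}\bigr)'\geq(C_n\mu)^{-n/(n+1)}\qquad\text{a.e. on }(0,\sup w).
\]
Integrate over this interval and use $E(0)\leq C_n\mu\,\nu(0)^{1+1/n}$.
\end{proof}

We measure residuals in the $W^{-1,\infty}(\Omega)$ norm
\[
\|r\|_{-1}:=\sup\Bigl\{\langle r,\zeta\rangle:\zeta\in C_c^\infty(\Omega),\ \int_\Omega|D\zeta|\leq1\Bigr\}.
\]
It satisfies $\|\dv G\|_{-1}\leq\|G\|_{L^\infty}$ and, by Poincar\'e's inequality, $\|r\|_{-1}\leq(\diam\Omega)\|r\|_{L^\infty}$. For continuous $r$, mollification allows Lipschitz test functions with compact support in $\Omega$.

\begin{Proposition}
\label{prop:stability}
Let $U\in C(\overline\Omega)$ be a $k$-admissible viscosity solution of $\sigma_k(D^2U)=g$, where $g\in C(\overline\Omega)$ is positive. Let $V\in C^2(\Omega)\cap C(\overline\Omega)$, and suppose that $D^2V$ takes values in a compact set $\mathcal K\subset\Gamma_k$. Then
\[
\|U-V\|_{L^\infty(\Omega)}\leq\max_{\partial\Omega}|U-V|+C\|g-\sigma_k(D^2V)\|_{-1},
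\]
where $C=C(n,k,\mathcal K,\diam\Omega)$.
\end{Proposition}

\begin{proof}
Put $r=g-\sigma_k(D^2V)$, and assume first that $U$ is a classical solution. By \eqref{eq:div} and \eqref{eq:lower},
\[
\dv\bigl(aD(U-V)\bigr)=r,\qquad a:=a(D^2V,D^2U)\geq cI.
\]
Fix $b>\max_{\partial\Omega}|U-V|$ and a sign. Then $w=(\pm(U-V)-b)_+$ is Lipschitz with compact support in $\Omega$. Testing with $\zeta=(w-t)_+$, $t\geq0$, we find
\[
c\int|D\zeta|^2\leq\int aD\zeta\cdot D\zeta=\mp\int r\zeta\leq\|r\|_{-1}\int|D\zeta|.
\]
Lemma~\ref{lem:truncation} gives $w\leq C|\Omega|^{1/n}\|r\|_{-1}$, which proves the estimate in this case.

In general, take a smooth uniformly convex domain $\Omega'\Subset\Omega$ and $\delta>0$. Choose smooth functions $\phi,g_\pm$ on $\overline{\Omega'}$ with $|\phi-U|\leq\delta$, $|g_\pm-g|\leq\delta$, and $0<g_-<g<g_+$. Let $U_\pm$ be the solutions given by (B) for the data $g_\pm,\phi$. As $U$ is a viscosity solution, neither $U_+-U$ nor $U-U_-$ has an interior maximum. Hence $U_+-\delta\leq U\leq U_-+\delta$ in $\Omega'$. The classical case, applied to $U_\pm$ in $\Omega'$, yields
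\[
\|U-V\|_{L^\infty(\Omega')}\leq\max_{\partial\Omega'}|U-V|+C\|r\|_{-1}+C\delta,
\]
with $C$ independent of $\Omega'$ and $\delta$. Let $\delta\to0$, and then let $\Omega'$ exhaust the convex domain $\Omega$.
\end{proof}

\subsection{Periodic averaging}

\begin{Lemma}
\label{lem:averaging}
Let $g\in C^{0,\alpha}(\overline\Omega;C(\T^n))$ satisfy $\int_{\T^n}g(x,y)\,dy=0$ for all $x$. Then $g^\e(x):=g(x,x/\e)$ satisfies $\|g^\e\|_{-1}\leq C\e^\alpha$ for $0<\e\leq1$, where $C$ depends only on $n$, $\diam\Omega$, and the norm of $g$.
\end{Lemma}

\begin{proof}
Composing with the nearest-point projection onto $\overline\Omega$, which is $1$-Lipschitz, we may assume that the hypotheses hold for all $x\in\R^n$. Let $Q=(0,1)^n$. Since $\int_Qg(x,x/\e+z)\,dz=0$, we have $|\int_Qg^\e(x+\e z)\,dz|\leq C\e^\alpha$. For $\zeta\in C_c^\infty(\Omega)$, translation invariance of the integral therefore gives
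\begin{align*}
\int g^\e\zeta
&=\int_{\R^n}\!\int_Qg^\e(x+\e z)\bigl(\zeta(x+\e z)-\zeta(x)\bigr)\,dz\,dx
+\int_{\R^n}\zeta(x)\int_Qg^\e(x+\e z)\,dz\,dx\\
&\leq C\e\int|D\zeta|+C\e^\alpha\int|\zeta|\leq C\e^\alpha\int|D\zeta|.\qedhere
\end{align*}
\end{proof}

\section{Flux estimates for positive densities}
\label{sec:flux}

To go beyond the rate $O(\e)$, we compare $u^\e$ with $u+\e^2v(x,x/\e)$, where $v$ is periodic in $y$ and solves the cell problem
\begin{equation}
\label{eq:cell}
H(x,y):=D^2u(x)+D_y^2v(x,y)\in\Gamma_k,\qquad\sigma_k(H(x,y))=f(x,y).
\end{equation}
The residual is then of order $\e$ pointwise. We will not correct it further. Its leading term has mean zero in $y$, so Lemma~\ref{lem:averaging} supplies the missing factor $\e^\alpha$.

Periodic problems of this type were solved by Li \cite{Li} and Li and Liang \cite{LL} for positive definite background matrices, and in \cite{JLTT2} for backgrounds in $\Gamma_k$. We do not use these results. We bound the Hessian by integration, which avoids any estimate of the oscillation of $v$. This follows the approach of Chen and He \cite[Section~2]{CH} to the complex Monge--Amp\`ere equation; see also Urbas \cite{Ur} for integral estimates for Hessian equations. Below, $C_0^{\ell,\gamma}$ is the subspace of functions of mean zero in $C^{\ell,\gamma}(\T^n)$.

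\begin{Lemma}
\label{lem:apriori}
Let $A\in\Sym$ and $v\in C_0^{3,\gamma}$ satisfy $H:=A+D^2v\in\Gamma_k$. Suppose that $g:=\sigma_k(H)\geq\lambda$ and $|A|+\|g\|_{C^{2,\gamma}}\leq R$. Then $\|v\|_{C^{4,\gamma}}\leq C(n,k,\gamma,\lambda,R)$.
\end{Lemma}

\begin{proof}
For $k=1$ this is the Schauder estimate for the Laplacian, so let $k\geq2$. By (C), $v\in C^4$ and it suffices to bound $|H|$. Since $|H|^2=(\tr H)^2-2\sigma_2(H)\leq(\tr H)^2$, we need only bound $S:=\tr H>0$.

Apply the Laplacian to $\log\sigma_k(H)=\log g$. As $\log\sigma_k$ is concave and $T(H)$ is divergence-free, we get
\[
\dv\bigl(T(H)DS\bigr)\geq g\,\Delta\log g\geq-C.
\]
The mean of $S$ is $\tr A$, so $w:=\bigl(\log\frac{S}{2\tr A}\bigr)_+$ vanishes on a set of measure at least $1/2$. Test with $\zeta=(w-t)_+$, $t\geq0$. We have $DS=S\,D\zeta$ on $\{\zeta>0\}$, and $S\,T(H)\geq\lambda I$ by Lemma~\ref{lem:newton}. Together with \eqref{eq:sobolev}, this gives
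\[
\lambda\int|D\zeta|^2\leq\int T(H)DS\cdot D\zeta\leq C\int\zeta\leq C\int|D\zeta|.
\]
By Lemma~\ref{lem:truncation}, $w\leq C$, and hence $S\leq C$.
\end{proof}

One application of the inverse function theorem now gives both the existence of the corrector and its regularity in $x$.

\begin{Proposition}
\label{prop:corrector}
Under the hypotheses of Theorem~\ref{thm:main} with $m=1$, problem \eqref{eq:cell} has a solution with $\|v\|_{C^{1,\alpha}(\overline\Omega;C^3(\T^n))}\leq C$.
\end{Proposition}

\begin{proof}
Let $\mathcal U$ be the open set of all $(A,v)\in\Sym\times C_0^{3,\gamma}$ such that $A+D^2v\in\Gamma_k$ on $\T^n$. By \eqref{eq:div}, the polynomial map
\[
\Phi(A,v):=\bigl(A,\ \sigma_k(A+D^2v)-\sigma_k(A)\bigr)
\]
sends $\mathcal U$ into $Y:=\Sym\times C_0^{1,\gamma}$. It is injective on $\mathcal U$: if $\Phi(A,v)=\Phi(A,v')$, then $\dv(aD(v'-v))=0$ on $\T^n$ with $a>0$, so $v'=v$. The derivative of its second component in $v$ is
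\[
\psi\longmapsto\tr\bigl(T(A+D^2v)D^2\psi\bigr)=\dv\bigl(T(A+D^2v)D\psi\bigr).
\]
This is an isomorphism $C_0^{3,\gamma}\to C_0^{1,\gamma}$ by the Lax--Milgram theorem and Schauder theory. Thus $\Phi$ is a smooth diffeomorphism of $\mathcal U$ onto an open subset of $Y$.

For $R>0$, consider the compact subset of $Y$ given by
\[
\mathcal D:=\bigl\{(A,h)\in Y:A\in\overline\Gamma_k,\ \sigma_k(A)+h\geq\lambda,\ |A|+\|h\|_{C^{2,\gamma}}\leq R\bigr\}.
\]
The set $\mathcal D\cap\Phi(\mathcal U)$ is open in $\mathcal D$. It is also closed. Indeed, its preimage is precompact in $\Sym\times C_0^{3,\gamma}$ by Lemma~\ref{lem:apriori}, and the bound $\sigma_k(A+D^2v)\geq\lambda$ keeps all limit points in $\mathcal U$. If $(A,h)\in\mathcal D$, then $\sigma_k(A)\geq\lambda$ by averaging, so the segment from $(A,0)=\Phi(A,0)\in\Phi(\mathcal U)$ to $(A,h)$ lies in $\mathcal D$. It follows that $\mathcal D\subset\Phi(\mathcal U)$. By compactness, $\Phi^{-1}$ and its first two derivatives are bounded on $\mathcal D$, a set determined by $n,k,\gamma,\lambda,R$.

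The map $Z(x):=(D^2u(x),f(x,\cdot)-\overline f(x))$ belongs to $C^{1,\alpha}(\overline\Omega;Y)$, and takes values in $\mathcal D$ for some $R\leq C$. Define $v(x,\cdot)$ to be the second component of $\Phi^{-1}(Z(x))$. Then \eqref{eq:cell} holds, because $\sigma_k(D^2u)=\overline f$. Finally, $D(\Phi^{-1}\circ Z)=(D\Phi^{-1}\circ Z)\,DZ$. The first factor is bounded with bounded derivative, hence Lipschitz on the convex set $\Omega$, and the second is $C^{0,\alpha}$. This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step 1 uses only Section~\ref{sec:prelim}. Steps 2 and 3 treat $m=1$.

\smallskip

\noindent\textbf{Step 1. The case $m=0$.}
Since $\sigma_k(D^2u)\geq\lambda$ and $|D^2u|\leq C$, the Hessian of $u$ stays in a fixed compact subset of $\Gamma_k$. Proposition~\ref{prop:stability} with $V=u$ and Lemma~\ref{lem:averaging} with $g=f-\overline f$ give
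\[
\|u^\e-u\|_{L^\infty(\Omega)}\leq C\|f(x,x/\e)-\overline f(x)\|_{-1}\leq C\e^\alpha.
\]
This proves the case $m=0$ under the hypotheses of Remark~\ref{rem:weaker}. It also proves the case $m=1$ for $\e$ bounded below, so we may assume from now on that $\e$ is small.

\smallskip

\noindent\textbf{Step 2. The approximate solution for $m=1$.}
Let $v$ and $H$ be given by Proposition~\ref{prop:corrector} and \eqref{eq:cell}. As $v$ need not be $C^2$ in $x$, we smooth it. Take a largest ball $B\subset\Omega$ and $0\leq\eta\in C_c^\infty(B)$ with $\int\eta=1$ and $\int|D\eta|\leq C$. Since $\Omega$ is convex, we can define, for $x\in\overline\Omega$,
\[
v^\e(x,y):=\int_Bv\bigl((1-\e)x+\e z,y\bigr)\eta(z)\,dz,\qquad V(x):=u(x)+\e^2v^\e(x,x/\e).
\]
The bound for $v$ in $C^1(\overline\Omega;C^2(\T^n))$ gives
\[
\|v^\e(x,\cdot)-v(x,\cdot)\|_{C^2(\T^n)}\leq C\e,\qquad|D_xv^\e|+|D_xD_yv^\e|+\e|D_x^2v^\e|\leq C.
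\]
For the last term, use $D_x=\frac{1-\e}{\e}D_z$ on $v((1-\e)x+\e z,y)$ and move one derivative onto $\eta$. Consequently, with $y=x/\e$ and uniformly in $x$,
\begin{equation}
\label{eq:V}
V-u=O(\e^2),\qquad D(V-u)=\e D_yv+O(\e^2),\qquad D^2V=H+O(\e).
\end{equation}
Since $H\in\Gamma_k$, $\sigma_k(H)\geq\lambda$, and $|H|\leq C$, the Hessian $D^2V$ stays in a fixed compact subset of $\Gamma_k$ for small $\e$.

\smallskip

\noindent\textbf{Step 3. The flux and the residual.}
Define
\[
J(x,y):=a\bigl(D^2u(x),H(x,y)\bigr)D_yv(x,y).
\]
As $a$ is a polynomial, $\|J\|_{C^{1,\alpha}(\overline\Omega;C^1(\T^n))}\leq C$. Fix $x$, and apply \eqref{eq:div} in the variable $y$ to $p(y)=\frac12y\cdot D^2u(x)y$ and $q=p+v(x,\cdot)$. We obtain
\begin{equation}
\label{eq:flux}
\dv_yJ=f-\overline f,\qquad\int_{\T^n}J\,dy=-\int_{\T^n}v\,\dv_ya(D^2u,H)\,dy=0.
\end{equation}
In particular, $\dv_xJ$ has mean zero in $y$ and satisfies the hypotheses of Lemma~\ref{lem:averaging}. By \eqref{eq:V},
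\[
a(D^2u,D^2V)D(V-u)=\e J(x,x/\e)+G(x),\qquad\|G\|_{L^\infty(\Omega)}\leq C\e^2.
\]
Take the divergence of both sides. By \eqref{eq:div}, the left side becomes $\sigma_k(D^2V)-\overline f$. The chain rule and \eqref{eq:flux} then give, in distributions,
\[
\sigma_k(D^2V)-f(x,x/\e)=\e\,(\dv_xJ)(x,x/\e)+\dv G.
\]
Hence, by Lemma~\ref{lem:averaging},
\[
\|\sigma_k(D^2V)-f(x,x/\e)\|_{-1}\leq C\e^{1+\alpha}+C\e^2\leq C\e^{1+\alpha}.
\]
On $\partial\Omega$ we have $|u^\e-V|=|u-V|\leq C\e^2$. Proposition~\ref{prop:stability} therefore yields $\|u^\e-V\|_{L^\infty(\Omega)}\leq C\e^{1+\alpha}$, and the theorem follows from the first estimate in \eqref{eq:V}.
\end{proof}

\end{document}
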